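# Fine gradings on restricted simple Lie algebras: types E, H and K

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the fine gradings on the simple Lie algebras of types $E_6,E_7,E_8$ in every prime characteristic, solving a problem of Draper and Elduque. For $p>3$ we classify all group gradings on the restricted Hamiltonian and contact algebras. The Hamiltonian case was left open by Bahturin and Kochetov. These results complete the classification of fine gradings on finite-dimensional restricted simple Lie algebras over algebraically closed fields of characteristic $p>5$.

## 1. Introduction

Let $F$ be an algebraically closed field of characteristic $p>0$. Grading groups are abelian and written additively. For simple Lie algebras this loses no generality.

Two $G$-gradings are *isomorphic* if an automorphism matches their components of equal degree. Two gradings are *equivalent* if an automorphism matches their nonzero components in some order. A grading is *fine* if it has no proper refinement.

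### Previous results

By the Block–Wilson–Strade–Premet classification [PS], a finite-dimensional simple Lie algebra that is restricted, with $p>3$, is one of the following: an algebra of type $A$–$G$, an algebra of Cartan type $W,S,H,K$, or the 125-dimensional Melikyan algebra ($p=5$).

* Fine gradings are known for types $A,B,C,D,G_2,F_4$ [EK1, EK2], and for $W$, $S$ and $H(2;\underline1)^{(2)}$ [BK2].
* For $E_6,E_7,E_8$ they are known in characteristic zero [DV, DE1, Y]. Their classification in characteristic $p\ne2$ is the open problem that closes [DE2]. Gradings by cyclic groups were recently classified in all characteristics [KY].
* For $H(2r;\underline1)^{(2)}$ with $r>1$, the classification is stated as open in [BK2], which does not treat contact algebras. McGraw [M] described the gradings on both families by groups without $p$-torsion.

### New results

**Theorem A.** Let $p$ be any prime and let $L$ be the simple Lie algebra of type $E_n$ over $F$, that is, the Chevalley algebra modulo its centre. Equivalence classes of fine gradings on $L$ correspond bijectively to those classes of fine gradings in characteristic zero whose universal group has no $p$-torsion. The bijection preserves universal groups. The numbers of classes are:

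| | $p=2$ | $p=3$ | $p=5$ | $p\ge7$ |
|---|---|---|---|---|
| $E_6$ | 3 | 10 | 14 | 14 |
| $E_7$ | 2 | 12 | 14 | 14 |
| $E_8$ | 4 | 11 | 13 | 14 |

Now let $p>3$, $r\ge1$ and $O=F[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$. For $m=2r$ and $m=2r+1$ respectively, put
$$\omega_H=\sum_{i=1}^r dx_i\wedge dx_{r+i},\qquad \theta_K=dx_m+\sum_{i=1}^r(x_i\,dx_{r+i}-x_{r+i}\,dx_i).$$
The simple Hamiltonian algebra $H_r=H(2r;\underline1)^{(2)}$ is the second derived algebra of $\{D\in\operatorname{Der}O: D\omega_H=0\}$. The simple contact algebra $K_r=K(2r+1;\underline1)^{(1)}$ is the derived algebra of $\widetilde K=\{D:D\theta_K\in O\theta_K\}$.

A *datum* for a group $G$ consists of the following.

1. A finite elementary abelian $p$-subgroup $P\subset G$, of rank $s$. Put $\bar G=G/P$ and $P_F=P\otimes_{\mathbb Z}F$.
2. In type H, an element $g\in G$, with image $\bar g\in\bar G$. In type K, only an element $\bar g\in\bar G$.
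3. A space $\ell$ of dimension at most one, with $\ell=0$ if $\bar g\neq0$. If $\bar g=0$, then $\ell\subset g\wedge P_F\subset\Lambda^2P_F$ in type H, and $\ell\subset P_F$ in type K.
4. A multiset $\kappa$ in $\bar G$ that can be written as
$$\kappa=\{a_1,\bar g-a_1,\dots,a_r,\bar g-a_r\}\tag{1}$$
with at least $s-\dim\ell$ of the $a_i$ equal to $0$.

**Theorem B.** For every abelian group $G$, the isomorphism classes of $G$-gradings on $H_r$, respectively $K_r$, correspond bijectively to the data of type H, respectively K.

**Theorem C.** Every fine grading on $H_r$ or $K_r$ has universal group $\mathbb Z_p^s\times\mathbb Z^{r+1-s}$ for some $0\le s\le r+1$, where $\mathbb Z_p=\mathbb Z/p$. The complete list of equivalence classes, without repetition, is:

* for both algebras, one class for each $0\le s\le r$;
* for $H_r$ and each $2\le s\le r+1$, one further class for each orbit of $\mathrm{GL}_{s-1}(\mathbb F_p)$ on $\mathbb P^{s-2}(F)$;
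* for $K_r$ and each $1\le s\le r+1$, one further class for each orbit of $\mathrm{GL}_{s}(\mathbb F_p)$ on $\mathbb P^{s-1}(F)$.

Thus $H_r$ for $r\geq2$, and every $K_r$, have infinitely many inequivalent fine gradings. A related known fact is that contact algebras have no generic torus [BFS].

Together with the earlier work, Theorems A and C classify the fine gradings on all restricted simple Lie algebras for $p>5$. For $p=5$ only the Melikyan algebra remains. We do not treat it, nor the non-restricted algebras.

### Method

We use the key idea of Bahturin and Kochetov [BK1]: gradings depend only on the automorphism group scheme, so they can be transferred to a simpler object. For H and K we transfer them to differential forms and prove a graded Darboux theorem. For type E we transfer them between the fibres of one group scheme over $\mathbb Z$.

Write $D(G)$ for the diagonalizable group scheme with character group $G$. We use the following facts about a finite-dimensional algebra $A$ [EK1, §1.4].

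* $G$-gradings on $A$ are homomorphisms $D(G)\to\mathbf{Aut}(A)$. Isomorphism is conjugacy under $\operatorname{Aut}(A)$.
* The homomorphism is a closed immersion exactly when the support generates $G$.
* A homomorphism $U\to G$ turns a $U$-grading into an *induced* $G$-grading, by composition with $D(G)\to D(U)$.
* Equivalence classes of fine gradings correspond to conjugacy classes of maximal diagonalizable subgroup schemes. The universal group is the character group.

We assume $p>3$ in Sections 2–4.

## 2. The automorphism group schemes in types H and K

Let $L=H_r$ or $K_r$. Let $\mathbf B\subset\mathbf{Aut}(O)$ be the stabilizer of $F\omega_H$ or $O\theta_K$, respectively.

**Proposition 2.1.** The natural map $\mathbf B\to\mathbf A:=\mathbf{Aut}(L)$ is an isomorphism.

*Proof.* For $H_r$ this is proved in [BK2, §3]. Let $L=K_r$. As in that paper, the issue is to show that certain derivations do not integrate to order $p$.

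The map is bijective on $F$-points, and its differential $\widetilde K\to\operatorname{Der}L$ is bijective [Str, Theorems 7.3.2 and 7.1.2]. So $\mathbf B$ is a closed subgroup of $\mathbf A$ with the same points and the same Lie algebra.

Use the standard $\mathbb Z$-grading, in which $x_m$ has degree $2$ and the other $x_i$ have degree $1$. Then
$$\operatorname{Der}L=L_{-2}\oplus L_{-1}\oplus(\operatorname{Der}L)_{\ge0}.$$
Here $L_{-2}$ is a line and $L_{-1}$ is the natural module of $\mathrm{Sp}_{2r}\subset\operatorname{Aut}L$. For a derivation $D$ put
$$\operatorname{Sq}(D)(x,y)=\sum_{i=1}^{p-1}\frac{[D^ix,D^{p-i}y]}{i!\,(p-i)!}.$$
Viviani [V, Theorem 1.1] proved that the classes $\operatorname{Sq}(\operatorname{ad}e)$, for $e$ in the standard basis of $L_{-2}\oplus L_{-1}$, form a basis of $H^2(L,L)$. In particular, $H^2(L,L)$ vanishes in degrees $\ge0$.

Let $\mathbf P\subset\mathbf A$ be the stabilizer of the filtration $(L_{\ge i})$. Along a square-zero extension of $F$-algebras with kernel $J$, lift a point of $\mathbf P$ to a filtered linear automorphism $\varphi$. The defect $\varphi^{-1}[\varphi x,\varphi y]-[x,y]$ is a 2-cocycle with values in $L\otimes J$ whose components have degree $\ge0$. It is therefore the coboundary of a filtered map, which corrects $\varphi$ to a point of $\mathbf P$. Hence $\mathbf P$ is smooth, with Lie algebra $(\operatorname{Der}L)_{\ge0}$.

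Let $N$ be the set of derivations $D$ for which there is a point $\varphi=1+tD+\cdots$ of $\mathbf A$ over $F[t]/(t^{p+1})$. This is an $\operatorname{Aut}L$-stable subspace, hence graded, and it contains $\operatorname{Lie}\mathbf P$.

We claim that $\operatorname{Sq}(D)$ is a coboundary for $D\in N$. Put $e(X)=\sum_{i<p}X^i/i!$. For a derivation $D'$, the map $e(t^jD')$ is an automorphism modulo $t^{jp}$. If $\varphi\equiv e(tD)\pmod{t^j}$ with $2\le j<p$, their difference modulo $t^{j+1}$ is $t^jD'$ for a derivation $D'$. Multiplying $\varphi$ by $e(-t^jD')$ removes this difference. So we may assume $\varphi=e(tD)+t^pE$. The coefficient of $t^p$ in $\varphi[x,y]=[\varphi x,\varphi y]$ gives
$$\operatorname{Sq}(D)(x,y)=E[x,y]-[Ex,y]-[x,Ey],$$
proving the claim.

By Viviani's theorem, $N$ contains neither of the irreducible modules $L_{-2}$ and $L_{-1}$. Hence $N=\operatorname{Lie}\mathbf P$, and $\dim N\le\dim\mathbf A$.

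The completed local ring of an algebraic group scheme over $F$ at the identity has the form
$$F[[u_1,\dots,u_d,v_1,\dots,v_n]]/(v_1^{p^{e_1}},\dots,v_n^{p^{e_n}}),\qquad e_i\ge1$$
[DG, III, §3, no. 6]. For $\mathbf A$ this gives $\dim N=d+\#\{i:e_i\ge2\}$, so all $e_i=1$.

The ring for $\mathbf B$ has the same $d$ and $n$, so its Hilbert function is at least that of the ring for $\mathbf A$. It is also a quotient of that ring, so the two are equal. Translation by $F$-points gives $\mathbf B=\mathbf A$. ∎

## 3. A graded Darboux theorem

Fix a $G$-grading on $O$. It induces gradings on $W=\operatorname{Der}O$ and on the modules of forms $\Omega^i$, and $d$ has degree zero. Let $\mathfrak m$ be the maximal ideal of $O$. Evaluation "at $0$" means reduction modulo $\mathfrak m$.

### Coordinates

We recall the coordinates of [BK2]. Let $P$ be the group of degrees of homogeneous units. It is finite, and $pP=0$ because $u^p\in F^\times$ for every unit $u$.

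The rule $f\mapsto f(0)[g]$, for $f\in O_g$, defines a surjection $O\to F[P]$ with kernel $I=\bigoplus_g(O_g\cap\mathfrak m)$. On cotangent spaces it gives a surjection
$$\pi:V^*:=\mathfrak m/\mathfrak m^2\to P_F,$$
whose kernel is the image of $I$.

Choose a basis $b_1,\dots,b_s$ of $P$ and elements $y_i\in O_{b_i}$ with $y_i(0)=1$. Choose homogeneous $z_1,\dots,z_{m-s}\in I$ giving a basis of $\ker\pi$. These elements generate $O$, and counting dimensions gives
$$O=F[y_1,\dots,y_s,z_1,\dots,z_{m-s}]/(y_i^p-1,\ z_j^p).$$
For $h\in P$, let $y^h$ be the monomial in the $y_i$ of degree $h$. For $a=\sum c_ib_i\in P_F$, put $\varepsilon_a=\sum c_i\,dy_i/y_i$. This form is closed of degree zero, and $dy^h=y^h\varepsilon_h$.

The space $V^*$ is graded by $\bar G=G/P$. Grade its dual $V$ so that $V_a$ is dual to $(V^*)_a$. The transpose of $\pi$ embeds $\mathfrak t:=P_F^*$ in $V_0$. Thus an $i$-form on $V$ restricts on $\mathfrak t$ to an element of $\Lambda^iP_F$.

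**Lemma 3.1.** Fix $P$. Every $m$-dimensional $\bar G$-graded space $V$ with an embedding $\mathfrak t\subset V_0$ arises from a grading on $O$. For two graded copies $O,O'$, every graded isomorphism $V'\to V$ that is the identity on $\mathfrak t$ comes from a graded isomorphism $O\to O'$.

*Proof.* For the first assertion, give the $z_j$ degrees lifting those of $V/\mathfrak t$.

For the second, each element of $(\ker\pi')_{\bar g}$ is the differential at $0$ of an element of $I'_g$, namely a combination of the $y'^hz'_j$. So we can choose images of the $y_i$ and $z_j$ with the required degrees, values and differentials at $0$. These images satisfy the defining relations and generate $O'$. ∎

### Jets

The *jet* of $\lambda\in\Omega^1$ is the pair $(\alpha,\beta)=(\lambda(0),d\lambda(0))\in V^*\oplus\Lambda^2V^*$.

**Lemma 3.2.** Let $g\in G$.

(a) The jets of elements of $\Omega^1_g$ are exactly the pairs $(\alpha,\beta)$ of degree $\bar g$ that satisfy $\beta|_{\mathfrak t}=g\wedge\alpha|_{\mathfrak t}$ when $g\in P$. (When $g\notin P$, both restrictions vanish automatically.)

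(b) If $\lambda\in\Omega^1_g$ has $\beta=0$, then $\lambda=\zeta+\eta$ in $\Omega^1_g$, with $\zeta$ closed and $\eta\in\mathfrak m^2\Omega^1$. If also $\alpha=0$, we can take $\zeta=dq$ with $q\in O_g\cap\mathfrak m^2$.

*Proof.* Modulo $\Omega^1_g\cap\mathfrak m^2\Omega^1$, the space $\Omega^1_g$ is spanned by the forms below. Each occurs exactly when its $\bar G$-degree is $\bar g$, and $h\in P$ is then determined by $g$.

| form | jet |
|---|---|
| $y^g\varepsilon_a$ | $(\varepsilon_a,\ \varepsilon_g\wedge\varepsilon_a)$ |
| $d(y^hz_j)$ | $(dz_j,\ 0)$ |
| $y^hz_j\varepsilon_{b_i}$ | $(0,\ dz_j\wedge\varepsilon_{b_i})$ |
| $y^hz_j\,dz_k$, $j<k$ | $(0,\ dz_j\wedge dz_k)$ |
| $d(y^hz_jz_k)$, $j\le k$ | $(0,\ 0)$ |

This proves (a). If $\beta=0$, the third and fourth rows do not contribute. Also $\varepsilon_g\wedge\varepsilon_a=0$, so the contribution of the first row is closed. If moreover $\alpha=0$, only the last row contributes. ∎

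Call $\lambda$ *contact* if $\alpha\ne0$ and $\beta$ is nondegenerate on $\ker\alpha$. The next proof adapts the deformation arguments of Moser and Gray. We measure errors on 1-forms, which avoids any integration in characteristic $p$.

**Proposition 3.3.** Let $\lambda,\lambda'\in\Omega^1_g$.

(a) If $d\lambda(0)=d\lambda'(0)$ is nondegenerate, a graded automorphism of $O$ sends $d\lambda$ to $d\lambda'$.

(b) If $\lambda,\lambda'$ are contact forms with the same jet, a graded automorphism sends $O\lambda$ to $O\lambda'$.

*Proof.* Let $X\in\mathfrak m^nW$ have $G$-degree zero, with $n\ge2$. The substitution $u\mapsto u+X(u)$ on the generators $y_i,z_j$ defines a graded automorphism $\varphi_X$. We have $\varphi_Xf\equiv f+Xf\pmod{\mathfrak m^{2n}}$ for all $f$. Applying this to the forms $f\,du$ and using Cartan's formula gives
$$\varphi_X\lambda\equiv\lambda+\iota_Xd\lambda+d(\lambda(X))\pmod{\mathfrak m^{2n-1}\Omega^1}.\tag{2}$$

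(a) By Lemma 3.2(b), after adding a closed form to $\lambda$ we have $\eta:=\lambda'-\lambda\in\mathfrak m^n\Omega^1$ with $n=2$.

The map $X\mapsto\iota_Xd\lambda$ is an $O$-linear isomorphism $W\to\Omega^1$ of degree $g$. So the solution of $\iota_Xd\lambda=\eta$ has degree zero and lies in $\mathfrak m^nW$. Replace $\lambda$ by $\varphi_X\lambda-d(\lambda(X))$. This replaces $d\lambda$ by $\varphi_Xd\lambda$, and by (2) it replaces $n$ by $2n-1>n$. The process terminates because $\mathfrak m$ is nilpotent.

(b) By Lemma 3.2(b), $\lambda'-\lambda=\eta+dq$, where $\eta\in\mathfrak m^n\Omega^1$ and $q\in\mathfrak m^n$ have degree $g$ and $n=2$. Consider
$$W\oplus O\to\Omega^1\oplus O,\qquad (X,f)\mapsto(\iota_Xd\lambda+f\lambda,\ \lambda(X)).$$
This map is $O$-linear of degree $g$. It is bijective at $0$ by the contact condition, hence bijective.

The preimage $(X,f)$ of $(\eta,q)$ therefore has degree zero and coefficients in $\mathfrak m^n$. By (2),
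$$(1+f)\varphi_X\lambda\equiv\lambda'\pmod{\mathfrak m^{2n-1}\Omega^1}.$$
Replace $\lambda$ by the left side and repeat, now with $q=0$. ∎

## 4. Proofs of Theorems B and C

**Lemma 4.1.** Let $C$ be a $2r$-dimensional $\bar G$-graded space with a symplectic form pairing $C_a$ with $C_{\bar g-a}$. Its multiset of degrees has the form (1) and determines $C$ up to graded isometry. Every multiset (1) occurs.

Let $E$ carry an alternating form of rank $2e$, with $e=0$ if $\bar g\ne0$. An isometric embedding $E\to C_0$ exists exactly when $\dim E-e$ of the $a_i$ can be taken to be zero. It is unique up to a graded isometry of $C$.

*Proof.* The first part follows by choosing a homogeneous symplectic basis.

If $\bar g\ne0$, then $C_0$ is isotropic, and $\mathrm{GL}(C_0)$ acts by graded isometries, dually on $C_{\bar g}$. The condition for existence is $\dim C_0\ge\dim E$.

If $\bar g=0$, then $C_0$ is a symplectic orthogonal summand. The condition is $\dim C_0\ge2\dim E-2e$, and uniqueness is Witt's extension theorem. ∎

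### Proof of Theorem B

A *graded structure* is a $G$-grading on $O$ together with:

* in type H, a line $F\omega$, where $\omega$ is a homogeneous exact 2-form that is nondegenerate at $0$;
* in type K, a graded submodule $O\theta$, where $\theta$ is a contact form.

We first show that data classify graded structures up to isomorphism.

*Type H.* Let $g=\deg\omega$. Taking a homogeneous component of a primitive, write $\omega=d\lambda$ with $\lambda\in\Omega^1_g$. Put $\beta=\omega(0)$ and $\ell=F\beta|_{\mathfrak t}$, and let $\kappa$ be the multiset of degrees of $V$. A nonzero element $g\wedge a$ has rank two. So Lemmas 3.2(a) and 4.1 show that $(P,g,\ell,\kappa)$ is a datum. It is an isomorphism invariant.

Conversely, given a datum, Lemma 4.1 provides $(V,\beta)$ and $\mathfrak t\subset V_0$. Lemmas 3.1 and 3.2(a) realize these by a graded structure.

Suppose two structures have the same datum. Rescale one form so that the restrictions to $\mathfrak t$ agree. By Lemmas 4.1 and 3.1, we may identify the graded algebras so that the two forms agree at $0$. Proposition 3.3(a) then makes the structures isomorphic.

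*Type K.* Some homogeneous component of $\theta$ is nonzero at $0$ and so generates $O\theta$. Thus we may take $\theta$ homogeneous, of degree $g$. It is unique up to a homogeneous unit. Hence $\bar g$ is an invariant, and $g$ can be any representative of it.

Let $(\alpha,\beta)$ be the jet of $\theta$. Put $C=\ker\alpha$ and $\ell=F\alpha|_{\mathfrak t}$, and let $\kappa$ be the multiset of degrees of $C$. These do not depend on the choice of $\theta$.

If $\bar g=0$, choose $g=0$. Then in all cases $\beta|_{\mathfrak t}=0$ by Lemma 3.2(a). We have $V=C\oplus Fv$, where $v\in V_{\bar g}$ spans the radical of $\beta$ and $\alpha(v)=1$.

If $\ell=0$, then $\mathfrak t$ is an isotropic subspace of $C_0$.

If $\ell\ne0$, fix a generator $a$ of $\ell$ and a vector $t\in\mathfrak t$ with $a(t)=1$. Rescale $\theta$ so that $\alpha|_{\mathfrak t}=a$. The covector $\xi=\iota_t\beta$ has degree zero and vanishes on $\mathfrak t$, so $\xi=df(0)$ for some $f\in I_0$. The jet of $(1+f)\theta$ is $(\alpha,\beta+\xi\wedge\alpha)$, and
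$$\iota_t(\beta+\xi\wedge\alpha)=\xi-\xi=0.$$
So we may assume $v=t$. Then $\mathfrak t=Fv\oplus\ker a$, and $\ker a$ is an isotropic subspace of $C_0$.

In either case the normalized jet, together with $\mathfrak t\subset V$, amounts to a graded symplectic space $C$ and an isotropic embedding into $C_0$ of a fixed space of dimension $s-\dim\ell$. By Lemma 4.1, this exists exactly when $(P,\bar g,\ell,\kappa)$ is a datum, and it is then unique up to isomorphism. Lemmas 3.1 and 3.2(a) give existence of the graded structure. Lemma 3.1 and Proposition 3.3(b) give uniqueness.

*Transfer to $L$.* For $G=0$ there is only one datum. So every structure, with its grading forgotten, is isomorphic to $(O,F\omega_H)$ or $(O,O\theta_K)$. Isomorphism classes of graded structures are therefore the $\mathbf B(F)$-conjugacy classes of homomorphisms $D(G)\to\mathbf B$. Proposition 2.1 finishes the proof. ∎

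### Proof of Theorem C

Inducing along $f:U\to G$ replaces $P$ by $f(P)$, because a sum of non-units of $O$ is a non-unit. If $f$ is injective on $P$, the same coordinates serve for both gradings, and the new datum is the image of the old one.

Let $P=\mathbb Z_p^s$. Define the following *model* data, taking $a_i=0$ in (1) for $i\le s-\dim\ell$.

* (i) Take $\ell=0$ and $0\le s\le r$, with $U=P\oplus\mathbb Zg\oplus\bigoplus_{i=s+1}^r\mathbb Za_i$.
* (ii) Take $\ell\ne0$, $\bar g=0$ and $s\le r+1$, with $U=P\oplus\bigoplus_{i=s}^r\mathbb Za_i$. In type K, $\ell$ is any line in $P_F$. In type H, $g$ is any nonzero element of $P$ and $\ell$ is any line in $g\wedge P_F\cong P_F/Fg$.

In both cases $U\cong\mathbb Z_p^s\times\mathbb Z^{r+1-s}$. The support on $O$ generates $U$, so $D(U)$ is a subgroup scheme of $\mathbf B=\mathbf{Aut}(L)$.

Every datum for $G$ is the image of a model datum under a map $U\to G$ that is injective on $P$. By Theorem B, every diagonalizable subgroup scheme therefore lies in a conjugate of a model subgroup.

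Suppose a model $D(U)$ lies in a conjugate of a model $D(U')$. The corresponding surjection $U'\to U$ maps $P'$ onto $P$, so $s'\ge s$. Comparing free ranks gives $s'\le s$. Hence $U'\cong U$, and the surjection is an isomorphism. So the model subgroups are maximal, and every maximal diagonalizable subgroup scheme is conjugate to one of them.

Two model subgroups are conjugate exactly when an isomorphism $U'\to U$ matches their data. In case (i) this leaves one class for each $s$. In case (ii) it leaves the $\operatorname{Aut}(P)$-orbits of lines $\ell$ in type K, and of pairs $(g,\ell)$ in type H. The group $\operatorname{Aut}(P)$ is transitive on nonzero $g$, and the stabilizer of $g$ induces all of $\operatorname{Aut}(P/\langle g\rangle)$. This gives the stated list. ∎

**Example.** For $c\in F$, put $\theta_c=dy_1/y_1+(c+z)\,dy_2/y_2$, with $\deg z=0$. Then $\theta_c$ defines a fine $\mathbb Z_p^2$-grading on $K_1$, and $d(y_0\theta_c)$ defines a fine $\mathbb Z_p^3$-grading on $H_2$. In each family, $c$ and $c'$ give equivalent gradings exactly when they are related by a fractional linear transformation over $\mathbb F_p$.

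## 5. Proof of Theorem A

Now $p$ is any prime and $L$ has type $E_n$. Let $\mathbf G$ be the semidirect product, over $\mathbb Z$, of the split adjoint group and the group of diagram automorphisms. Let $T$ be its standard maximal torus.

**Lemma 5.1** (see also [KY]). $\mathbf{Aut}(L)=\mathbf G_F$.

*Proof.* The map $\mathbf G_F\to\mathbf{Aut}(L)$ is bijective on points by Steinberg [Ste]. It is injective on Lie algebras, because $\operatorname{Lie}T$ and each root space act faithfully. So it suffices to prove $\dim\operatorname{Der}L\le\dim\mathbf G_F$.

Normalize roots by $(\alpha,\alpha)=2$. Let $D\ne0$ be a derivation of degree $\lambda$ for the root lattice grading.

If $\lambda=0$, write $De_\alpha=c_\alpha e_\alpha$. Applying $D$ to $[h_\alpha,e_\beta]=e_\beta$, where $(\alpha,\beta)=1$, gives $c_{-\alpha}=-c_\alpha$. So $D$ is determined by the $n$ scalars $c_\alpha$ with $\alpha$ simple.

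If $\lambda\ne0$, we show that $D$ is inner. Since $(\lambda,\alpha)D=-\operatorname{ad}(Dh_\alpha)$, this is clear unless $\lambda/p$ lies in the weight lattice. Suppose it does. Nonzero weights have squared length at least $4/3$, and $\lambda$ is a root or a sum of two roots. Hence $p=2$ and $\lambda=\alpha+\beta$ with $(\alpha,\beta)\in\{1,2\}$. As $(\lambda,\alpha)$ is even, $\lambda=2\alpha$. But then $D$ kills all $e_\gamma$ with $\gamma\ne-\alpha$. These generate $L$, a contradiction. ∎

### Comparison of characteristics

Let $k$ be an algebraic closure of the fraction field of the Witt vectors of $F$. Let $R$ be the integral closure of the Witt vectors in $k$. It is a union of complete discrete valuation rings with residue field $F$, and its value group is $\mathbb Q$.

For finitely generated $U$, the functor $\mathcal H_U=\operatorname{Hom}(D(U),\mathbf G)$ is a smooth scheme, and the transporter between any two of its sections is smooth [SGA3, XI, 4.2, 5.1, 5.2]. In particular, the $\mathbf G(F)$-orbits in $\mathcal H_U(F)$ are open.

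By Hensel's lemma, reduction $\mathcal H_U(R)/\mathbf G(R)\to\mathcal H_U(F)/\mathbf G(F)$ is bijective. We obtain a map, natural in $U$,
$$c_U:\mathcal H_U(F)/\mathbf G(F)\to\mathcal H_U(k)/\mathbf G(k).$$
The next result is an analogue of Larsen's correspondence for finite groups of order prime to $p$ [La]. We also need tori and disconnected $\mathbf G$, so we give a proof.

**Proposition 5.2.** The map $c_U$ is injective. It is bijective if $U$ has no $p$-torsion.

*Proof. Injectivity.* Let $\rho,\rho'\in\mathcal H_U(R)$ be conjugate over $k$. They are defined over a complete discrete valuation ring $R'\subset R$, with uniformizer $\varpi$, and we may assume they are conjugate over its fraction field. By the Cartan decomposition, after conjugating each by an element of $\mathbf G(R')$ we have
$$\rho'=\nu(\varpi)\,\rho\,\nu(\varpi)^{-1}$$
for a cocharacter $\nu$ of $T$.

Embed $\mathbf G$ as a closed subgroup of a general linear group over $R'$ so that $\nu(t)=\operatorname{diag}(t^{n_i})$. Then $\rho$ and $\rho'$ are matrices over $R'[U]$, with $\rho'_{ij}=\varpi^{n_i-n_j}\rho_{ij}$. Their reductions satisfy
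$$\bar\rho_{ij}=0\ \ (n_i<n_j),\qquad \bar\rho'_{ij}=0\ \ (n_i>n_j),\qquad \bar\rho_{ij}=\bar\rho'_{ij}\ \ (n_i=n_j).$$
So the families $\nu(t)\bar\rho\,\nu(t)^{-1}$ and $\nu(t)^{-1}\bar\rho'\nu(t)$ extend to morphisms $\mathbb A^1_F\to\mathcal H_U$ with the same value at $0$. Since orbits are open and $\mathbb A^1$ is connected, each family lies in one orbit. Thus $\bar\rho$ and $\bar\rho'$ are conjugate.

*Surjectivity.* If $U$ has no $p$-torsion, then $D(U)_R=S\times A$, with $S$ a split torus and $A$ a finite constant abelian group. Let $\rho\in\mathcal H_U(k)$.

In characteristic zero, a finite abelian group of automorphisms of a connected reductive group preserves a maximal torus [BM]. Apply this to $\rho(A)$ acting on the centralizer of $\rho(S)$ in $\mathbf G^\circ_k$. After conjugation, $\rho(S)\subset T$ and $\rho(A)\subset\mathbf N(k)$, where $\mathbf N$ is the normalizer of $T$ in $\mathbf G$.

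We have $\mathbf N(k)=T(k)\mathbf N(R)$, so
$$\mathbf N(k)/\mathbf N(R)=T(k)/T(R)=X_*(T)\otimes\mathbb Q.$$
The finite group $\rho(A)$ acts affinely on this space and fixes the barycentre of any orbit. After conjugating by an element of $T(k)$, we therefore have $\rho(A)\subset\mathbf N(R)$. The map $S\to T$ is automatically defined over $R$. Hence so is $\rho$. ∎

Call a diagonalizable group *$p$-regular* if its character group has no $p$-torsion. The maps $c_U$ preserve the weights in a faithful representation over $R$, so they preserve and reflect closed immersions. By Proposition 5.2 and naturality, they give a bijection between the conjugacy classes of $p$-regular subgroups of $\mathbf G_F$ and of $\mathbf G_k$. This bijection preserves character groups, and it preserves inclusion up to conjugacy in both directions.

When $\mathbf{Aut}(L)$ is smooth, all its maximal diagonalizable subgroup schemes are $p$-regular [EK3, Proposition 2.1]. So equivalence classes of fine gradings on $L$ correspond to conjugacy classes of *maximal $p$-regular* subgroups of $\mathbf G_k$.

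### The maximal $p$-regular subgroups

Let $\mathfrak g=\operatorname{Lie}\mathbf G_k$. In each type, $\mathfrak g$ has 14 fine gradings [DV, DE1, Y], and the list is the same over all algebraically closed fields of characteristic zero [E]. One is the Cartan grading, with universal group $\mathbb Z^n$. The others have free rank less than $n$, and their universal groups are as follows.

| | number whose torsion is a nontrivial 2-group | remaining universal groups |
|---|---|---|
| $E_6$ | 9 | $\mathbb Z^2\times\mathbb Z_3^2,\quad \mathbb Z_3^4,\quad \mathbb Z_2^3\times\mathbb Z_3^2,\quad \mathbb Z_2\times\mathbb Z_3^3$ |
| $E_7$ | 11 | $\mathbb Z\times\mathbb Z_3^3,\quad \mathbb Z_2^2\times\mathbb Z_3^3$ |
| $E_8$ | 9 | $\mathbb Z^2\times\mathbb Z_3^3,\quad \mathbb Z_3^5,\quad \mathbb Z_5^3,\quad \mathbb Z_2^3\times\mathbb Z_3^3$ |

**Lemma 5.3.** Every maximal $p$-regular subgroup $A$ of $\mathbf G_k$ is maximal diagonalizable.

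*Proof.* Choose a maximal diagonalizable subgroup $D(U)\supset A$. Let $U_p$ be the $p$-primary torsion subgroup of $U$. The group $D(U/U_p)$ is the largest $p$-regular subgroup of $D(U)$, so it equals $A$. Suppose $U_p\ne0$.

If $U_p$ is the whole torsion subgroup, then $A$ is a torus of dimension less than $n$. This contradicts maximality.

Otherwise the table shows that $A$ is an elementary 2-group of order at most $8$, or $\mathbb Z_3^2$ in $E_6$, or $\mathbb Z_3^3$. The connected centralizer of $A$ is reductive. It contains no nontrivial torus $S$, since $AS$ would be a larger $p$-regular group. So $\mathfrak g^A=0$, that is,
$$\dim\mathfrak g+\sum_{1\ne a\in A}\operatorname{tr}_{\mathfrak g}(a)=0.\tag{3}$$

We use the classification of automorphisms of finite order [Ka, Chapter 8]. In $E_6,E_7,E_8$ respectively, an involution has fixed algebra of dimension at least $36,63,120$, and so trace at least $-6,-7,-8$. An automorphism of order three has fixed algebra of dimension at least $24,43,80$, and so trace at least $-3,-2,-4$.

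For the 2-groups, (3) is impossible because $\dim\mathfrak g\geq78>7\cdot8$. For the 3-groups, the inequalities
$$78>8\cdot3,\qquad133>26\cdot2,\qquad248>26\cdot4$$
leave only $A=\mathbb Z_3^3$ in $E_6$, with $p=2$. In that case (3) forces every nonidentity element of $A$ to have trace $-3$.

Write $A=A'\times\langle a\rangle$ with $|A'|=9$. Then $\dim\mathfrak g^{A'}=(78-24)/9=6$. This algebra is reductive and $a$ has no nonzero fixed vector in it, so it is abelian. The connected centralizer of $A'$ is therefore a maximal torus $T'$.

The group $A'$ has odd order, so it lies in $\mathbf G_k^\circ$, and hence in $T'$. The element $a$ normalizes $T'$ and acts on its character lattice with characteristic polynomial $(x^2+x+1)^3$. So $|(T')^a|=\det(1-a)=27$. Thus $(T')^a\times\langle a\rangle$ is an abelian group of order $81$ containing $A$. This contradicts maximality. ∎

Conversely, a maximal diagonalizable subgroup that is $p$-regular is clearly maximal $p$-regular. This gives the bijection of Theorem A, and the numbers of classes are read from the table. ∎
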